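\documentclass[12pt]{article}
\title{Finite quotient hyperfields and trees of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Tab}{\operatorname{Tab}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\El}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
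\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
  We classify the finite hyperfields which are Krasner quotients $K/T$
  of fields. Apart from the quotients of finite fields, they are the
  ones built from local fields by five explicit operations. It follows
  that one can decide whether a given finite hyperfield is a quotient.
  The proof rests on a local--global principle, valid in every infinite
  field, for the equation $ax+by+cz=0$ with unknowns in a
  multiplicative subgroup of finite index.
\end{abstract}

\section{Introduction}
Let $K$ be a field and $T$ a subgroup of $K^\times$. The set $K/T$ of
$T$-orbits inherits a multiplication and a multivalued addition
\[
  aT \boxplus bT = \{cT : c \in aT+bT\}.
\]
Krasner \cite{Kr} observed that $K/T$ is a hyperfield, and asked
whether this construction accounts for all hyperfields. Massouros
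\cite{Mas} showed that it does not. This leaves the problem of saying
which hyperfields are quotients of fields. We solve the problem for
finite hyperfields, by proving the following.
\begin{enumerate}
\item Let $K$ be infinite and $T$ of finite index. There are finitely
  many valuations and absolute values on $K$ such that an equation
  $ax+by+cz=0$, with $a,b,c\in K^\times$, is solvable in $T$ as soon
  as it is solvable in the closure of $T$ for the topology which they
  generate (Corollary~\ref{local-global}).
\item A finite hyperfield is a quotient of an infinite field if and
  only if it can be built from quotients of local fields by open
  subgroups, using the five operations of
  Definition~\ref{operations} (Theorem~\ref{main}).
\item There is an algorithm which decides whether a finite hyperfield
  is a quotient of a field (Theorem~\ref{decidable}).
\item If $\ell$ is prime, there are at most $2\ell^4+4$ quotient
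  hyperfields with $\ell+1$ elements, and we list them
  (Corollary~\ref{prime}).
\end{enumerate}
Baker and Jin \cite{BJ} determined the quotients of a given size of
all large finite fields, and settled the problem for hyperfields with
at most four elements. Statement (3) answers a question of theirs. For
infinite $K$, the basic known restriction is the identity $T-T=K$ of
Bergelson--Shapiro \cite{BS} and Turnwald \cite{Tu}.

Valuations have been extracted from $K/T$ before, under extra
hypotheses: when $T$ is rigid \cite{AEJ}, when $T$ is a preordering
(Br\"ocker and Craven; see \cite{Cr}), and when a suitable graph on
$K^\times/T$ has large diameter \cite{RS, ERS}. The last of these is
the closest precedent for (1). It shows, for fields of finite
transcendence degree, that such a $T$ is open with respect to finitely
many absolute values. The form of (2) is modelled on the ``elementary
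type'' classes of Marshall and Efrat \cite{Mar, Ef}, which concern the
subgroup of $p$th powers. Here both $K$ and $T$ are arbitrary.

Our argument resembles a recursion in Johnson's work on multivalued fields
\cite{J}. Finitely many valuation rings on a field, independent or
not, generate a finite tree under joins. The branches at the root are
independent, so approximation treats them separately. Each branch is
again such a tree on a residue field, so one can argue by recursion.
In \cite{J} the tree is given. We have only the subgroup $T$, and we
must grow the tree from it one level at a time. Branching will
correspond to a product of hyperfields, and passage to a residue field
will correspond to an extension. Two smaller devices also have
counterparts in \cite{J}: we prove that a configuration exists by
showing that it has positive probability, and we get decidability by
enumerating both the possible and the impossible cases.

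To find the first level of the tree, we define infinitesimals using
$T$. After $T$ is enlarged in a harmless way, they are closed under
addition. The Hales--Jewett theorem then shows that their ring of
multipliers has finite weight in the sense of \cite{JV}, and such a
ring lies in only finitely many minimal valuation rings. For earlier
uses of Ramsey theory on the cosets of $T$, see \cite{BS, Tu, IL}.

We define the five operations in \S\ref{sec:tables}, and collect basic
lemmas in \S\ref{sec:basic}. The valuations are constructed in
\S\ref{sec:valuations}. In \S\ref{sec:rank-one} we compute $K/T$ when
$T$ is open for a rank one valuation but need not contain the
$1$-units. The recursion is carried out in \S\ref{sec:recursion}, and
its converse in \S\ref{sec:realization}. Decidability and the case of
prime order are deduced in \S\ref{sec:consequences}, and
\S\ref{sec:open} lists some questions.

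\subsection{Notation}
Fields and hyperfields are commutative. We write $\Oo$, $\mm$, $k$,
and $v$ for a valuation ring, its maximal ideal, its residue field,
and its valuation. A \emph{local field} is $\Rr$, $\Cc$, a finite
extension of $\Qq_p$, or $\Ff_q((t))$.

Put $\Ff_0=\Qq$. For $p$ prime or zero, $W_p$ is the group of roots of
unity in $\Ff_p$. Thus $W_0=\{\pm1\}$, and $W_p=\Ff_p^\times$ for
$p>0$. If $p'\in\{p,0\}$, there is a natural map $W_{p'}\to W_p$.

A \emph{V-topology} on a field is the topology of a non-trivial
valuation or absolute value. We use two classical facts; see
\cite[\S\S3--4]{PZ} and \cite[Appendix B]{EP}.
\begin{fact}\label{v-facts}
  ~
  \begin{enumerate}
  \item The V-topologies are the non-discrete Hausdorff field
    topologies such that for each neighborhood $X$ of $0$ there is a
    neighborhood $Y$ of $0$ for which $xy\in Y$ implies $x\in X$ or
    $y\in X$. In particular, it is a first-order property of a
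    definable family of sets to be a neighborhood basis of $0$ for a
    V-topology.
  \item (Approximation.) If $\Tt_1,\ldots,\Tt_s$ are distinct
    V-topologies on $K$, then the diagonal is dense in
    $\prod_i (K,\Tt_i)$.
  \end{enumerate}
\end{fact}

\section{Colorings and tables}\label{sec:tables}
\begin{definition}
  A \emph{coloring} of a field $K$ is a homomorphism
  $\chi:K^\times\to G$ to a finite abelian group. We set
  $\chi(0)=0\notin G$, and
  \[
    N(\chi)=\{(\chi(x),\chi(y),\chi(z)) : x,y,z\in K^\times,\ x+y+z=0\}.
  \]
  A triple $(x,y,z)$ as above is called a \emph{solution}.
\end{definition}
For $X\subseteq G^3$, let $\langle X\rangle$ denote the closure of $X$
under permutations of the coordinates and diagonal multiplication by
$G$.
\begin{definition}
  A \emph{table of characteristic $p$} is a triple $(G,\iota,N)$,
  where $G$ is a finite abelian group, $\iota:W_p\to G$ is a
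  homomorphism, and $N=\langle N\rangle\subseteq G^3$. We always write
  $\epsilon$ for $\iota(-1)$. A coloring $\chi$ of a field $K$ of
  characteristic $p$ has the table
  \[
    \Tab(\chi)=(\chi(K^\times),\ \chi|W_p,\ N(\chi)).
  \]
\end{definition}
A finite hyperfield is determined by its multiplicative group $G$, the
element $\epsilon=-1$, and the set $N$ of triples of non-zero elements
whose sum contains $0$. Indeed, for $a,b,c\in G$ we have $0\in
a\boxplus b$ iff $b=\epsilon a$, and $c\in a\boxplus b$ iff
$(a,b,\epsilon c)\in N$. So we may regard a finite hyperfield as a
table of characteristic $0$; compare the pastures of \cite{BL}. The
hyperfield $K/\ker\chi$ is given by $\chi(K^\times)$, $\chi(-1)$, and
$N(\chi)$. The remaining values of $\iota$ are recorded because the
recursion passes through residue fields of positive characteristic.

\begin{definition}\label{operations}
  We consider five operations on tables. The first three preserve the
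  characteristic.
  \begin{enumerate}
  \item The \emph{product} of two tables of the same characteristic is
    $(G_1\times G_2,(\iota_1,\iota_2),N_1\times N_2)$.
  \item An \emph{image} of $(G,\iota,N)$ is $(G',\pi\iota,\pi(N))$,
    for a surjection $\pi:G\to G'$.
  \item An \emph{inflation} of $(G,\iota,N)$ is
    $(G',\iota',\pi^{-1}(N))$, for a surjection $\pi:G'\to G$ and a
    homomorphism $\iota'$ with $\pi\iota'=\iota$.
  \item Let $(\bar G,\bar\iota,\bar N)$ have characteristic $p$.
    Choose a finite abelian group $G\supseteq\bar G$ and
    $p'\in\{p,0\}$. The \emph{tame extension} is the table
    $(G,\iota,N)$ of characteristic $p'$, where $\iota$ is the
    composite $W_{p'}\to W_p\to\bar G$ and
    \[
      N=\big\langle\, \bar N\cup(\{1\}\times\{\epsilon\}\times G)\,\big\rangle.
    \]
  \item Let $(\bar G,\bar\iota,\bar N)$ have characteristic $p>0$.
    Choose $e\in\{1,2,\ldots,\infty\}$. Put $p'=p$ if $e=\infty$ and
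    $p'=0$ otherwise, and put $\rho(i)=\min(pi,i+e)$. Choose also
    \begin{itemize}
    \item finite abelian groups $G\supseteq H_0\supseteq
      H_1\supseteq\cdots$, with $H_i=1$ for large $i$ and for
      $i=\infty$;
    \item an element $\theta\in G$ which generates $G/H_0$;
    \item a surjection $\pi:H_0\to\bar G$ with kernel $H_1$;
    \item a homomorphism $\iota:W_{p'}\to H_0$ lifting $W_{p'}\to
      W_p\to\bar G$.
    \end{itemize}
    We require that $H_i^p\subseteq H_{\rho(i)}$ for $i\ge1$, with
    equality when $i>e/(p-1)$, and that $\epsilon\in H_e$ if $p=2$.
    The \emph{wild extension} is the table $(G,\iota,N)$ of
    characteristic $p'$, where
    \begin{equation}\label{wild-formula}
      N=\Big\langle\, \pi^{-1}(\bar N)\cup\bigcup_{i\ge1}
      \big(\{1\}\times\epsilon H_i\times\theta^iH_0\big)\Big\rangle.
    \end{equation}
  \end{enumerate}
  Let $\El$ be the smallest class of tables which contains the tables
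  of continuous colorings of local fields, and is closed under
  isomorphism and these operations.
\end{definition}

\section{Basic properties of colorings}\label{sec:basic}
Let $\chi:K^\times\to G$ be a coloring. For finite $A\subseteq K$, put
\[
  \Omega_A(K)=\{u\in K : \chi(1+au)=1\text{ for all }a\in A\}.
\]
\begin{lemma}\label{ramsey}
  Suppose $0,1\in A$. There is an $n$ with the following property. For
  any $x_1,\ldots,x_n\in K$, there are a non-empty
  $I\subseteq\{1,\ldots,n\}$, elements $w_j\in A$, and
  $u\in\Omega_A(K)$ such that
  \[
    \sum_{i\in I}x_i=u\sum_{j\notin I}w_jx_j.
  \]
\end{lemma}
\begin{proof}
  By the Hales--Jewett theorem \cite{HJ}, there is an $n$ such that
  every function $A^n\to G\cup\{0\}$ is constant on a combinatorial
  line. Apply this to $w\mapsto\chi(\sum_i w_ix_i)$. We get
  $d=\sum_{i\in I}x_i$ and $s=\sum_{j\notin I}w_jx_j$ such that
  $\chi(s+ad)$ does not depend on $a\in A$. If $s=0$, then $d=0$ and
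  we take $u=0$. Otherwise take $u=d/s$.
\end{proof}
Part (2) of the next corollary is the theorem of \cite{BS, Tu}.
\begin{corollary}\label{many}
  Suppose $K$ is infinite.
  \begin{enumerate}
  \item Every $\Omega_A(K)$ is infinite.
  \item $(1,\chi(-1),g)\in N(\chi)$ for all $g\in\chi(K^\times)$.
  \item Each triple in $N(\chi)$ is attained by solutions $(x,y,z)$
    with infinitely many values of $z/y$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  We may enlarge $A$ to contain $0$ and $1$. Choose $x_1,\ldots,x_n$
  with no vanishing non-empty subsum. Lemma~\ref{ramsey} gives a
  non-zero element of $\Omega_A(K)$. If $\Omega_A(K)$ were finite, we
  could reduce it to $\{0\}$ by adding $-1/u$ to $A$ for each of its
  non-zero elements $u$. This proves (1).

  For (2), let $A$ contain an element of each color, take a non-zero
  $u\in\Omega_A(K)$, and use the solutions $(1,-1-au,au)$. For (3),
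  replace a solution $(x,y,z)$ by $(x+u,y-u,z)$, where
  $u\in\Omega_{\{1/x,-1/y\}}(K)$.
\end{proof}

We will often perturb a solution $(x,y,z)$ as follows. If $b=-z/y$,
then for every $m$,
\begin{equation}\label{perturb}
  x+y(1+bm)+z(1+m)=0.
\end{equation}

\begin{definition}
  Let $\chi$ be surjective. Its \emph{radical} is
  \[
    \Rad(\chi)=\{h\in G : (1,1,h)\cdot N(\chi)\subseteq N(\chi)\}.
  \]
  We call $\chi$ \emph{reduced} if $\Rad(\chi)=1$.
\end{definition}
\begin{remark}\label{radical}
  The radical is a submonoid of a finite group, hence a subgroup. By
  symmetry, $N(\chi)$ is a union of cosets of
  $\Rad(\chi)\times\Rad(\chi)\times\Rad(\chi)$. It follows that the
  coloring $K^\times\to G/\Rad(\chi)$ is reduced, and that
  $\Tab(\chi)$ is an inflation of its table.
\end{remark}

Call a valuation ring \emph{tame for $\chi$} if $\chi(1+\mm)=1$. In
this case $\chi$ induces a coloring $\bar\chi$ of the residue field.
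\begin{lemma}\label{tame}
  If $K$ is infinite and $\Oo$ is tame for $\chi$, then $\Tab(\chi)$
  is a tame extension of $\Tab(\bar\chi)$.
\end{lemma}
\begin{proof}
  After scaling and permuting, any solution has the form $(1,y,z)$
  with $y\in\Oo^\times$ and $z\in\Oo$. If $z$ is a unit, its colors
  lie in $N(\bar\chi)$. Otherwise $\chi(y)=\chi(-1)$. Conversely,
  solutions in the residue field lift to $K$, and the other triples
  are supplied by Corollary~\ref{many}(2).
\end{proof}

\begin{lemma}\label{branches}
  Let $\Tt_1,\ldots,\Tt_s$ be distinct V-topologies on $K$.
  \begin{enumerate}
  \item Let $\chi_i:K^\times\to G$ be $\Tt_i$-continuous colorings,
    and let $\chi=\chi_1\cdots\chi_s$. Then
    $\chi(K^\times)=\chi_1(K^\times)\cdots\chi_s(K^\times)$ and
    $N(\chi)=N(\chi_1)\cdots N(\chi_s)$.
  \item Every coloring which is continuous for the topology generated
    by the $\Tt_i$ has this form.
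  \end{enumerate}
\end{lemma}
\begin{proof}
  In (1), the inclusions $\subseteq$ are clear. Given solutions
  $(x_i,y_i,z_i)$, use approximation to choose $(x,y)$ which is
  $\Tt_i$-close to $(x_i,y_i)$ for every $i$. Then $(x,y,-x-y)$ has
  the same $\chi_i$-colors as $(x_i,y_i,z_i)$. The same argument works
  for the images.

  For (2), $K^\times$ is a dense subgroup of $\prod_i(K^\times,\Tt_i)$.
  As $G$ is complete, $\chi$ extends to a continuous homomorphism on
  the product. Let $\chi_i$ be its restriction to the $i$th factor.
\end{proof}
\begin{remark}\label{completion}
  Similarly, a coloring which is continuous for an absolute value
  extends continuously to the completion. By density, the table does
  not change.
\end{remark}

\begin{lemma}\label{independence}
  Let $k$ be an infinite field and let $A,B,G$ be finite abelian
  groups.
  \begin{enumerate}
  \item Let $M$ be a $k$-vector space, and let $\varphi:M\to A$ and
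    $\psi:M\to B$ be surjective group homomorphisms. For all but
    finitely many $b\in k$, the map $m\mapsto(\varphi(m),\psi(bm))$ is
    onto $A\times B$.
  \item Let $\psi:(k,+)\to A$ and $\chi:k^\times\to G$ be surjective
    homomorphisms. Then every fiber of $(\psi,\chi):k^\times\to
    A\times G$ is infinite.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If the map in (1) is not onto, there are characters $\kappa$ of $A$
  and $\lambda$ of $B$, not both trivial, with
  $\kappa\varphi(m)=\lambda\psi(bm)$ for all $m$. Then $\lambda\ne1$.
  The same pair cannot work for $b'\ne b$, because $\lambda\psi$ would
  vanish on $(b-b')M=M$. There are only finitely many pairs.

  For (2), each fiber of $\chi$ is infinite. Using (1) repeatedly,
  choose an element $b_g$ of each color $g$ so that
  $u\mapsto(\psi(b_gu))_{g\in G}$ is onto $A^G$. Given $\alpha\in A$,
  infinitely many $u\ne0$ satisfy $\psi(b_gu)=\alpha$ for all $g$. For
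  each such $u$, the elements $b_gu$ take every color.
\end{proof}

\section{Finding the valuations}\label{sec:valuations}
In this section $K$ is infinite, and $\chi:K^\times\to G$ is
surjective and reduced, with $G\ne1$. View the color classes as unary
predicates, and let $(F,\chi)$ be a $|K|^+$-saturated elementary
extension of $(K,\chi)$. The set $N(\chi)$ is the same in $F$ as in
$K$. The set of \emph{infinitesimals} is
\[
  J=\{\delta\in F : \chi(1+a\delta)=1\text{ for all }a\in K\}.
\]
Note that $KJ\subseteq J$ and $1\notin J$.

\begin{lemma}\label{infinitesimals}
  The set $J$ is closed under addition and multiplication, and $1+J$
  is a subgroup of $F^\times$.
\end{lemma}
\begin{proof}
  Let $\delta,\eta\in J$ and $u=1+\delta+\eta$. For any solution
  $(x,y,z)$ in $K$,
  \[
    (x-z\delta)+(y-z\eta)+zu=0,
  \]
  and the first two terms have colors $\chi(x)$ and $\chi(y)$. If
  $u=0$, then $\chi(x)=\chi(-y)$ for every solution. Taking $y=-1$
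  gives $G=1$, a contradiction. So $u\ne0$, and the equation shows
  that $\chi(u)\in\Rad(\chi)=1$. Applying this to $a\delta$ and
  $a\eta$ for all $a\in K$, we get $\delta+\eta\in J$.

  Next, for $a\in K$ the element
  \[
    1+a\left(\frac{1+\delta}{1+\eta}-1\right)
    =\frac{1+\eta+a(\delta-\eta)}{1+\eta}
  \]
  has color $1$. Thus $1+J$ is a group. Finally,
  $\delta\eta=((1+\delta)(1+\eta)-1)-\delta-\eta\in J$.
\end{proof}

Let $R=\{x\in F : xJ\subseteq J\}$. This is a $K$-subalgebra of $F$,
the set $J$ is a proper ideal of $R$, and $1+J\subseteq R^\times$.
\begin{lemma}\label{weight}
  ~
  \begin{enumerate}
  \item There is a $K$-definable set $\Omega$ with
    $J\subseteq\Omega\subseteq R$.
  \item $J\ne0$ and $\Frac(R)=F$. In particular, $R$ is not a field.
  \item There is an $n$ such that among any $n$ elements of $F$, one
    lies in the $R$-module generated by the others.
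  \end{enumerate}
\end{lemma}
\begin{proof}
  The set $J$ is the directed intersection of the definable sets
  $\Omega_A(F)$, for finite $A\subseteq K$. By
  Lemma~\ref{infinitesimals} and saturation, there is such an $A$,
  containing $0$ and $1$, for which $\Omega=\Omega_A(F)$ satisfies
  $\chi(1+uu')=1$ for all $u,u'\in\Omega$. If $u\in\Omega$, $\delta\in
  J$, and $a\in K$, then $a\delta\in\Omega$, and so $\chi(1+a\delta
  u)=1$. Therefore $uJ\subseteq J$, proving (1).

  Let $x\in F$. Apply Corollary~\ref{many}(1) in $F$ to the sets
  $B\cup Bx$, for finite $B\subseteq K$. By saturation there is
  $\delta\ne0$ with $\delta,x\delta\in J$. This proves (2).

  For (3), apply Lemma~\ref{ramsey} in $F$ with the set $A$, and solve
  the resulting equation for one of the $x_i$ with $i\in I$. The
  coefficients are $-1$ and $uw_j$, which lie in $R$.
\end{proof}
Part (3) says that $R$ has finite weight in the sense of \cite{JV}.
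Let $\tilde R$ be the integral closure of $R$ in $F$. The next lemma
is from \cite[\S2]{JV}; we include the short proof.
\begin{lemma}\label{closure}
  The ring $\tilde R$ is the intersection of a non-empty finite family
  of non-trivial valuation rings on $F$.
\end{lemma}
\begin{proof}
  By Zorn's lemma, $\tilde R$ is the intersection of the minimal
  valuation rings containing $R$. These are pairwise incomparable, and
  they are non-trivial because $R$ is not a field. Suppose there are
  $n$ of them, $\Oo_1,\ldots,\Oo_n$. The map
  $\bigcap_i\Oo_i\to\prod_i\Oo_i/\mm_i$ is onto
  \cite[Theorem~3.2.7]{EP}, so there are $x_1,\ldots,x_n$ with
  $x_j\in\mm_i$ exactly when $j\ne i$. This contradicts
  Lemma~\ref{weight}(3).
\end{proof}

We must now show that $\chi$ is continuous for these valuations. The
first step is an analogue of the open mapping theorem.
\begin{lemma}\label{open-mapping}
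  There is a non-zero $c\in R$ such that $c\tilde R\subseteq R+d\tilde
  R$ for every non-zero $d\in R$.
\end{lemma}
\begin{proof}
  Let $D$ be the torsion $R$-module $\tilde R/R$. If the lemma fails,
  then for every $c\ne0$ there is $d\ne0$ with $cD\not\subseteq dD$.
  Put $c_1=1$. Given $c_i$, apply this to $c=c_i^2$, to get $y_i\in
  c_iD$ and $d\ne0$ with $c_iy_i\notin dD$. Let $c_{i+1}$ be a
  non-zero multiple of $c_id$ which kills $y_i$. Then $c_iy_i\notin
  c_{i+1}D$.

  For $j<i$ we have $c_iy_j=0$, and for $j>i$ we have $y_j\in
  c_{i+1}D$. Hence $y_i\notin\sum_{j\ne i}Ry_j$ for every $i$. Lifting
  $y_1,\ldots,y_n$ to $\tilde R$ contradicts Lemma~\ref{weight}(3).
\end{proof}

\begin{lemma}\label{nilpotent}
  Let $S$ be a $K$-subalgebra of $F$, and $I$ an ideal of $S$ with
  $\chi(1+I)=1$. Then $\chi(1+\sqrt I)=1$.
\end{lemma}
\begin{proof}
  By considering the ideals $I+Sy^{2^j}$ for $y\in\sqrt I$, it
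  suffices to show that $\chi(1+M)=1$ whenever $M$ is an ideal with
  $M^2\subseteq I$. For $m,m'\in M$, the products $(1+m)(1-m)$ and
  $(1+m)(1+m')(1-m-m')$ lie in $1+I$. So $\psi(m)=\chi(1+m)$ is a
  homomorphism from the $K$-vector space $M$ to $G$. Let $H$ be its
  image.

  Take any triple in $N(\chi)$. By Corollary~\ref{many}(3) and
  Lemma~\ref{independence}(1), it is attained by a solution $(x,y,z)$
  in $K$ such that, for $b=-z/y$, the map
  $m\mapsto(\psi(m),\psi(bm))$ is onto $H\times H$. Given $h\in H$,
  choose $m$ with $\psi(m)=h$ and $\psi(bm)=1$. The perturbation
  (\ref{perturb}) multiplies the triple by $(1,1,h)$. Thus
  $H\subseteq\Rad(\chi)=1$.
\end{proof}

\begin{lemma}\label{conductor}
  The set $J$ contains a non-zero ideal of $\tilde R$.
\end{lemma}
\begin{proof}
  Take $c$ as in Lemma~\ref{open-mapping}, and a non-zero $\delta\in
  J$. As $\delta c\tilde R$ is a $K$-vector space, it suffices to show
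  that $\chi(1+x)=1$ for $x\in\delta c\tilde R$.

  The ring $S=R[x]$ is a finitely generated $R$-module, so
  $dS\subseteq J$ for some non-zero $d\in R$. By the choice of $c$,
  there is $\eta\in\delta R\subseteq J$ with $x-\eta\in d\tilde R$.
  Put $y=(x-\eta)/(1+\eta)$. Then
  \[
    1+x=(1+\eta)(1+y)\qquad\text{and}\qquad y\in S\cap d\tilde R.
  \]
  An integral equation for $y/d$ gives $y^r=\sum_{i<r}a_id^{r-i}y^i$
  with $a_i\in R$. So $y^r\in dS$. Lemma~\ref{nilpotent}, with $I=dS$,
  shows that $\chi(1+y)=1$. Hence $\chi(1+x)=1$.
\end{proof}

\begin{theorem}\label{continuity}
  A non-trivial reduced coloring of an infinite field is continuous
  for the topology generated by finitely many V-topologies.
\end{theorem}
\begin{proof}
  As in \cite[\S3]{J}, the valuation rings of Lemma~\ref{closure}
  generate a finite tree under joins, with root $F$. Let
  $V_1,\ldots,V_s$ be the roots of its branches. In other words, group
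  the rings by the topology they induce, and take the join of each
  group. The $V_i$ are non-trivial and pairwise independent. Let $v_i$
  be their valuations, and put $V=\bigcap_iV_i$.

  The maximal ideal of $V_i$ lies in every valuation ring contained in
  $V_i$. So the intersection of these maximal ideals is a non-zero
  ideal of $V$ contained in $\tilde R$. By Lemma~\ref{conductor},
  there is $c\ne0$ with
  \[
    cV\subseteq J\subseteq\Omega\subseteq V.
  \]
  This gives continuity on $F$. To descend to $K$, we show that the
  topologies are definable. Choose $a_i\in F$ with $v_i(a_i)<0$ and
  $v_j(a_i)\ge v_j(c)$ for $j\ne i$. Put
  \[
    X_i=\{x\in F : x(a_i+u)\in\Omega\text{ for some }u\in\Omega\}.
  \]
  \begin{claim}
    $ca_i^{-1}V_i\subseteq X_i\subseteq V_i$.
  \end{claim}
  \begin{proof}
    The second inclusion holds because $v_i(a_i+u)<0$ for
    $u\in\Omega$. For the first, let $x\in ca_i^{-1}V_i$. By
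    approximation there is $z$ with $z-a_i\in cV_i$, and with $z,xz\in
    cV_j$ for $j\ne i$. Then $v_i(z)=v_i(a_i)$, and both $z-a_i$ and
    $xz$ lie in $cV\subseteq\Omega$.
  \end{proof}
  Thus the following holds in $F$: there are $a_1,\ldots,a_s$ and
  $c\ne0$ such that each family $\{bX_i : b\ne0\}$ is a neighborhood
  basis of $0$ for a V-topology, and $\chi(1+\bigcap_icX_i)=1$. By
  Fact~\ref{v-facts}(1), this is a first-order statement with
  parameters in $K$. So it holds in $K$.
\end{proof}

\begin{corollary}\label{local-global}
  Let $K$ be an infinite field and $T\le K^\times$ a subgroup of
  finite index. There are V-topologies $\Tt_1,\ldots,\Tt_s$ on $K$,
  with $s\ge0$, having the following property. Let $\overline T$ be
  the closure of $T$ in $K^\times$ for the topology they generate.
  Then for all $a,b,c\in K^\times$,
  \[
    0\in aT+bT+cT\iff 0\in a\overline T+b\overline T+c\overline T.
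  \]
\end{corollary}
\begin{proof}
  Let $T'$ be the preimage of the radical of $K^\times\to K^\times/T$.
  By Remark~\ref{radical}, the equivalence holds with $T'$ in place of
  $\overline T$. If $T'=K^\times$, take $s=0$. Otherwise
  Theorem~\ref{continuity} gives topologies for which $T'$ is open,
  hence closed. Then $T\subseteq\overline T\subseteq T'$.
\end{proof}

\section{Valuations of rank one}\label{sec:rank-one}
In this section $K$ is complete for a valuation $v$ of rank one, and
$\chi:K^\times\to G$ is continuous and surjective. When the value
group is dense, we show that certain colors occur by computing their
probability.
\begin{lemma}\label{probability}
  Suppose the value group is dense. Let $b\in\Oo$, with
  $1-b\in\Oo^\times$. Then $m\mapsto(\chi(1+m),\chi(1+bm))$ maps $\mm$
  onto $\chi(1+\mm)\times\chi(1+b\mm)$.
\end{lemma}
\begin{proof}
  Choose a non-zero ideal $I\subseteq\mm$ with $\chi(1+I)=1$. Let
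  $\Gamma\le GL_2(\Oo/I)$ consist of the matrices which are lower
  unitriangular modulo $\mm$. It acts on $\mm/I$ by fractional linear
  maps. Finitely generated ideals inside $\mm/I$ are nilpotent, so the
  matrices congruent to $1$ modulo $\mm$ form a locally nilpotent
  normal subgroup. The quotient is abelian. Therefore $\Gamma$ is
  amenable, and there is a $\Gamma$-invariant finitely additive
  probability measure on the subsets of $\mm/I$. Write $\Ee$ for its
  expectation.

  For a character $\lambda:G\to\Cc^\times$ and $c\in\Oo$, let
  $f_{\lambda,c}(m)=\lambda\chi(1+cm)$, a function on $\mm/I$. For
  $w\in\mm$, the substitution $m\mapsto(1+cw)m+w$ multiplies
  $f_{\lambda,c}$ by the constant $f_{\lambda,c}(w)$. Hence
  \begin{equation}\label{mean-zero}
    \Ee f_{\lambda,c}=0\quad\text{unless $\lambda$ is trivial on }\chi(1+c\mm).
  \end{equation}
  The substitution $m\mapsto m/(1+c'm)$ turns $f_{\lambda,c-c'}$ into
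  $f_{\lambda,c}\overline{f_{\lambda,c'}}$. Hence
  \begin{equation}\label{inner}
    \Ee\big(f_{\lambda,c}\overline{f_{\lambda,c'}}\big)=\Ee f_{\lambda,c-c'}.
  \end{equation}

  We claim that $\Ee(f_{\kappa,1}f_{\lambda,b})=0$ unless $\kappa$ is
  trivial on $\chi(1+\mm)$ and $\lambda$ is trivial on $\chi(1+b\mm)$.
  By (\ref{mean-zero}) we may assume that $\lambda\chi(1+bm_0)\ne1$
  for some $m_0\in\mm$. For $w\in\mm$, put $b_w=b(1+w)/(1+bw)$. The
  substitution $m\mapsto(1+w)m+w$ sends $1+m$ to $(1+w)(1+m)$, and
  $1+bm$ to $(1+bw)(1+b_wm)$. So
  \begin{equation}\label{constant}
    |\Ee(f_{\kappa,1}f_{\lambda,b})|=|\Ee(f_{\kappa,1}f_{\lambda,b_w})|.
  \end{equation}
  Moreover,
  \[
    b_w-b_{w'}=\frac{b(1-b)(w-w')}{(1+bw)(1+bw')}.
  \]
  Choose $w_1,w_2,\ldots$ with distinct valuations strictly between
  $0$ and $v(m_0)$. Then $bm_0\in(b_{w_i}-b_{w_j})\mm$ for $i\ne j$.
  By (\ref{mean-zero}) and (\ref{inner}), the functions
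  $f_{\lambda,b_{w_i}}$ are orthonormal. Bessel's inequality now
  forces the common value in (\ref{constant}) to be $0$, proving the
  claim.

  By Fourier inversion, the pair $(\chi(1+m),\chi(1+bm))$ is uniformly
  distributed on the finite group $\chi(1+\mm)\times\chi(1+b\mm)$.
  Each value has positive probability, and so is attained.
\end{proof}

\begin{proposition}\label{dense}
  If the value group is dense, then $\chi(1+\mm)\subseteq\Rad(\chi)$.
\end{proposition}
\begin{proof}
  Let $H=\chi(1+\mm)$. We show that $N(\chi)$ is a union of cosets of
  $H\times H\times H$. First let $(x,y,z)$ be a solution with
  $v(x)=v(y)=v(z)$. Then $b=-z/y$ and $1-b=-x/y$ are units. By
  (\ref{perturb}) and Lemma~\ref{probability}, we can multiply its
  colors by any element of $1\times H\times H$. Scaling gives the
  whole coset.

  The colors of any other solution lie in
  $X=\langle\{1\}\times\epsilon H\times G\rangle$, which is a union of
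  cosets. So it remains to show that $X\subseteq N(\chi)$. Let $g\in
  G$. The group $v(\ker\chi)$ has finite index in the value group, so
  it is dense. We can therefore choose $z$ of color $g$, with $v(z)$
  positive and so small that $\chi(1+z\mm)=H$. Perturb the solution
  $(1,-1-z,z)$, for which $b=z/(1+z)$. Lemma~\ref{probability} gives
  every triple in $\{1\}\times\epsilon H\times gH$.
\end{proof}

Now suppose $v$ is discrete, with uniformizer $t$ and $v(t)=1$. Let
$U^0=\Oo^\times$ and $U^i=1+t^i\Oo$ for $i\ge1$. Put
$H_i=\chi(U^i)$ and $\theta=\chi(t)$. Let $\pi:H_0\to H_0/H_1$ be the
projection, and $\bar\chi:k^\times\to H_0/H_1$ the induced coloring.
For $i\ge1$ we identify $U^i/U^{i+1}$ with $k$, by
$1+t^iu\mapsto\res u$.
\begin{fact}[{\cite[Chapter I, \S5]{FV}}]\label{units}
  Suppose $k$ has characteristic $p>0$. Let $e=v(p)$ and
  $\rho(i)=\min(pi,i+e)$. If $e<\infty$, let $\alpha=\res(p/t^e)$. For
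  $i\ge1$ we have $(U^i)^p\subseteq U^{\rho(i)}$, with equality when
  $i>e/(p-1)$. The induced map $P_i:U^i/U^{i+1}\to
  U^{\rho(i)}/U^{\rho(i)+1}$ is
  \[
    u\mapsto u^p,\qquad u\mapsto u^p+\alpha u,\qquad\text{or}\qquad u\mapsto\alpha u,
  \]
  according as $i$ is less than, equal to, or greater than $e/(p-1)$.
\end{fact}

\begin{proposition}\label{discrete}
  Suppose $v$ is discrete and $k$ is infinite. Then $N(\chi)$ is given
  by (\ref{wild-formula}), with $\bar N=N(\bar\chi)$. If $H_1\ne1$,
  then $\Tab(\chi)$ is a wild extension of $\Tab(\bar\chi)$.
\end{proposition}
\begin{proof}
  After scaling and permuting, any solution is $(1,-1-z,z)$ with
  $z\in\Oo$ and $1+z\in\Oo^\times$. So $N(\chi)$ is contained in
  (\ref{wild-formula}). For the converse, let $\psi_j:k\to
  H_j/H_{j+1}$ be the additive surjection induced by $\chi$, for
  $j\ge1$.
  \begin{claim}
    For each $i\ge0$ there is a finite $Z_i\subseteq k$ such that, if
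    $b\in t^i\Oo^\times$ and $\res(b/t^i)\notin Z_i$, then
    $m\mapsto(\chi(1+m),\chi(1+bm))$ maps $\mm$ onto $H_1\times
    H_{i+1}$.
  \end{claim}
  \begin{proof}
    Only finitely many $H_j$ are non-trivial. By
    Lemma~\ref{independence}(1), if $\beta=\res(b/t^i)$ avoids a
    finite set, then $w\mapsto(\psi_j(w),\psi_{i+j}(\beta w))$ is
    surjective for every $j\ge1$. Replacing $m$ by $m+t^ju$, with
    $u\in\Oo$ of residue $w$, multiplies the pair of colors by an
    element of $H_j\times H_{i+j}$ whose class is
    $(\psi_j(w),\psi_{i+j}(\beta w))$. So any target is reached by
    correcting $m$ for $j=1,2,\ldots$ in turn.
  \end{proof}
  By Corollary~\ref{many}(3), a triple in $N(\bar\chi)$ is attained by
  a solution in $k$ with $-z/y\notin Z_0$. Lift it to $K$. By
  (\ref{perturb}), the Claim, and scaling, the whole preimage of the
  triple under $\pi$ lies in $N(\chi)$.

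  Next let $i\ge1$, $h\in H_i$, and $g\in H_0$. By
  Lemma~\ref{independence}(2), there is a unit $u$ whose residue
  $\beta$ satisfies $\psi_i(\beta)=hH_{i+1}$, $\bar\chi(\beta)=gH_1$,
  and $\beta\notin Z_i$. The colors of $(1,-1-t^iu,t^iu)$ agree with
  $(1,\epsilon h,\theta^ig)$ modulo $1\times H_{i+1}\times H_1$. Here
  $b=t^iu/(1+t^iu)$, so (\ref{perturb}) and the Claim remove the
  discrepancy. This proves the formula.

  If $k$ has characteristic $0$, then $U^1$ is divisible and $H_1=1$.
  In characteristic $p>0$, the conditions on the $H_i$ in
  Definition~\ref{operations}(5) follow from Fact~\ref{units} and,
  when $p=2$, from $-1=1-2\in U^e$.
\end{proof}

\section{The recursion}\label{sec:recursion}
\begin{lemma}\label{minimal-tame}
  Let $\chi$ be a coloring of $K$.
  \begin{enumer}
  \end{enumer}
\end{lemma}
\end{document}
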